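\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\mb}{\mathbf}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\cc}{\operatorname{cc}}
\newcommand{\de}{\operatorname{fdeg}}
\newcommand{\ep}{\epsilon}

\begin{document}
\title[Exact spectral correspondences]
{Exact spectral correspondences for affine Hecke algebras and Bernstein components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A spectral transfer morphism of normalized affine Hecke algebras is known to preserve
Plancherel measure up to an unspecified rational factor on each component of the tempered
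spectrum. We replace this by an exact identity. One constant serves for all components, and
the weights in the identity are integers read off from parabolic restriction. For a
semi-standard source the identity determines all the factors. It holds for all positive
parameters, and for all Bernstein components of reductive $p$-adic groups. An example shows
that the weights cannot be omitted.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
In this paper we prove an exact form of Opdam's theorem on spectral transfer morphisms
(STMs), and we extend it to Bernstein components. An STM $\mc{H}_1\leadsto\mc{H}_2$ is a
finite map from the torus of $\mc{H}_1$ to a finite quotient of a residual coset of
$\mc{H}_2$ which identifies the $\mu$-functions. By \cite[Theorem 6.1]{Op16a} it matches
components of the tempered spectra $\mf{S}_1$ and $\mf{S}_2$, and on matching components the
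Plancherel measures $\nu_1$ and $\nu_2$ agree up to a rational factor. That factor varies
with the components and is left undetermined.

Our result is as follows. The residual coset carries a family $\delta_t$ of essentially
discrete series modules of a Levi subalgebra of $\mc{H}_2$. Restrict an $\mc{H}_2$-module
$\pi$ to this subalgebra and expand it in the basis of standard modules. Let $m_\delta(\pi)$
be the integer valued measure whose mass at $t$ is the coefficient of $\delta_t$. For an
$\mc{H}_1$-module $\pi$, let $\wt(\pi)$ be the measure whose mass at $t$ is the dimension of
the generalized $t$-weight space. We show in Theorem \ref{thm:main} that
\begin{equation}\label{eq:intro}
\int_{\mf{S}_2}m_\delta(\pi)\,d\nu_2(\pi)=c\int_{\mf{S}_1}\wt(\pi)\,d\nu_1(\pi)
\end{equation}
as measures on a common finite covering of the two tori. Here $c$ is the ratio of the two
Plancherel densities on the components of largest dimension. Thus (\ref{eq:intro})
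propagates one ratio to all the other components, down to the formal degrees of the discrete
series. It yields the matching of components (Corollary \ref{cor:comp}). If $\mc{H}_1$ is
semi-standard, it determines $\nu_1$ from $\nu_2$ and integer multiplicities
(Corollary \ref{cor:unique} and Remark \ref{rem:standard}).

For unipotent Hecke algebras the rational factors are known \cite{Op16b,FOS}. They were found
by computing the formal degrees on each side separately, one root system at a time
\cite{Ree,CKK,CO}. The identity (\ref{eq:intro}) relates the two sides directly. It applies
to every STM, and its proof uses no classification.

The introduction of \cite{Op16a} expects that spectral transfer makes sense for general
Bernstein components, with no affine Hecke algebra in between. We confirm this: in
Theorem \ref{thm:main} either side may be any Bernstein component of a reductive group over a
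finite extension of $\mathbb{Q}_p$. When a type is available (see \cite{AFMO} and the recent
preprint \cite{Ty}), its Hecke algebra carries the Plancherel measure of the component
\cite{BHK}. The comparison with Hecke algebras in \cite{So22} needs no types and preserves
temperedness. Our proof uses neither. A supercuspidal representation and a discrete series
with proportional $\mu$-functions are also compared in \cite[\S 2.4]{He15}, in a study of
standard modules.

The proof rests on Theorem \ref{thm:contour}, which identifies the left hand side of
(\ref{eq:intro}) with a shifted contour integral of the Plancherel density of $\delta_t$. For
cuspidal $\delta$, contour formulae of this kind are due to Opdam \cite{Op03,Op04} and
Heiermann \cite{He01,He04}; see \cite{Wan} for an application to formal degrees. We need an
arbitrary discrete series $\delta$. For this we use families of pseudo-coefficients (compare
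\cite{Cho}) and Clozel's formula for the compact trace \cite{Clo}. The use of the
self-adjoint center to separate tempered measures is taken from \cite{Op04}.

One could hope for more: a choice of one matching component for each component of $\mf{S}_1$,
such that all factors become equal. This is false already for $\mathrm{Sp}_4$
(\S\ref{sub:sp4}). The measure $m_\delta(\pi)$ of a single module also need not come from a
virtual $\mc{H}_1$-module (\S\ref{sub:signs}), and we do not construct a functor between the
module categories. When the source is a Bernstein component, (\ref{eq:intro}) is
unconditional, but we can solve it for the individual factors only if the weight measures are
linearly independent.

\section{Affine Hecke algebras and Bernstein components}
\subsection{Basic notions and conventions}
A \emph{block} is an algebra $\mc{H}$ with a trace $\tau$, of one of the following two kinds.
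References to \cite{Op16a} use the numbering of the arXiv version.

\subsubsection{Case (H)}
Here $\mc{H}=\mc{H}(\mc{R},q)$ is the affine Hecke algebra of a based root datum
$\mc{R}=(X,R_0,Y,R_0^\vee,\Delta)$, not necessarily semisimple, with arbitrary positive
parameters. We use $N_w$, $\theta_y$, $T$, $W_0$ and $c_\alpha$ as in \cite{Op16a}. The trace
is given by $\tau(N_e)=d>0$ and $\tau(N_w)=0$ for $w\neq e$. A normalized generic affine
Hecke algebra specializes to such a block at every $\mb{v}>1$.

For $I\subset\Delta$, the Levi subalgebra $\mc{H}^I$ is spanned by the $\theta_yN_u$ with
$y\in X$ and $u\in W_I$. We have its semisimple quotient $\mc{H}_I$, the tori $T_I$ and
$T^I$, and $K_I=T_I\cap T^I$. The character lattice of $T^I$ is
$\Lambda_I=X/(X\cap\mathbb{Q}I)$. It grades $\mc{H}^I$, the degree of $\theta_yN_u$ being the
image of $y$. We write $\bar\alpha\in\Lambda_I$ for the image of a root $\alpha$.

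\subsubsection{Case (G)}
Here $G$ is a connected reductive group over a finite extension of $\mathbb{Q}_p$, the algebra
$\mc{H}$ is the summand of $C_c^\infty(G)$ belonging to a Bernstein component, and
$\tau(f)=f(1)$. Fix a minimal parabolic subgroup, with simple roots $\Delta$ and Weyl group
$W_0$. For $I\subset\Delta$ let $M_I$ be the standard Levi subgroup, and let $T^I$ be its torus
of unramified characters. The character lattice $\Lambda_I=M_I/M_I^1$ of $T^I$ grades
$\mc{H}^I:=C_c^\infty(M_I)$ by supports. We embed $\Lambda_I$ in the usual real vector space
$\mf{a}_I$, with the sign for which central elements contracting the unipotent radical are
dominant. We write $\bar\alpha$ for the projection of $\alpha^\vee$ to $\mf{a}_I$.

\subsubsection{Induction and restriction}
In both cases let $C_I\subset\mathbb{R}\otimes\Lambda_I$ be the closed cone spanned by the
$\bar\alpha$ with $\alpha\in\Delta\setminus I$. It contains no line. A point
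$t\in\operatorname{Hom}(\Lambda_I,\mathbb{R}_{>0})$ is \emph{negative} if $x(t)<1$ for all
nonzero $x\in\Lambda_I\cap C_I$. The compact form of $T^I$ is $T^I_u$, with Haar measure $dt$
of mass $1$. We use $dt$ also on its cosets.

Let $\mc{G}_I$ be the Grothendieck group of $\mc{H}^I$-modules of finite length. The twist
$\sigma_t$ of a module $\sigma$ by $t\in T^I$ is defined by letting an element $h$ of degree
$x$ act as $x(t)\sigma(h)$. For $I\subset J$ we have parabolic induction $i_I^J$ and
restriction $r_I^J$. In case (G) these are the normalized induction and Jacquet functors. We
omit the superscript $\Delta$. In the Grothendieck groups one has
\begin{equation}\label{eq:mackey}
r_I\,i_J=\sum_{w\in W_0:\ wI>0,\ w^{-1}J>0}i^I_{I\cap w^{-1}J}\circ w^{-1}\circ r^J_{wI\cap J},
\qquad\quad i_{wI}\circ w=i_I\ \text{ if }wI\subset\Delta;
\end{equation}
see \cite[\S 5]{BDK} and \cite[\S 4]{CH}.

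\subsection{Discrete data and the center}
A \emph{discrete datum} is a pair $(I,\delta)$, where $\delta$ is an irreducible unitary
$\mc{H}^I$-module which is square integrable modulo the center, and $i_I\delta$ lies in the
block. In case (H), this means that $\delta$ is a unitary twist of a discrete series of
$\mc{H}_I$. The data $(wI,w\delta)$ with $wI\subset\Delta$ are its \emph{associates}. The
datum is \emph{cuspidal} if $I=\emptyset$ in case (H), and if $\delta$ is supercuspidal in
case (G).

Let $Z$ be the center of the module category of the block and $\Omega$ its spectrum. We write
$\cc(\pi)\in\Omega$ for the central character, which in case (G) is the cuspidal support. A
discrete datum gives a finite morphism
\[
\gamma_\delta:T^I\to\Omega,\qquad t\mapsto\cc(i_I\delta_t).
\]
For cuspidal $\delta$ it is the quotient by a finite group. Hermitian duality defines an
involution $\lambda\mapsto\lambda^*$ of $\Omega$, and $\lambda\mapsto\overline{z(\lambda^*)}$
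belongs to $Z$ whenever $z$ does. With $t^*=\bar t^{\,-1}$ we have
\begin{equation}\label{eq:star}
\gamma_\delta(t^*)=\gamma_\delta(t)^*.
\end{equation}
Let $\Omega^h$ be the set of fixed points. It contains the central characters of all unitary
modules.

\begin{lem}\label{lem:unique}
Let $U$ be a complex algebraic torus and $\gamma:U\to\Omega$ a finite morphism. Let $m$ be a
compactly supported complex measure on $U$ with
$\gamma(\operatorname{supp}m)\subset\Omega^h$. If $\int a\,dm=0$ for all
$a\in\mathbb{C}[U]$, then $m=0$.
\end{lem}
\begin{proof}
On the compact set $B=\gamma(\operatorname{supp}m)$, the algebra $Z$ separates points and is
closed under complex conjugation. So it is dense in $C(B)$, and
$\int a\cdot(g\circ\gamma)\,dm=0$ for all $a\in\mathbb{C}[U]$ and $g\in C(B)$. Disintegrate
$m=\int_Bm_\lambda\,d\beta(\lambda)$, where $\beta=\gamma_*|m|$ and $m_\lambda$ is carried by
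the finite set $\gamma^{-1}(\lambda)$. For each character $a$ of $U$ we get
$\int a\,dm_\lambda=0$ for almost all $\lambda$. There are countably many characters, and they
span all functions on any finite subset of $U$. Hence $m_\lambda=0$ almost everywhere.
\end{proof}

\subsection{Multiplicities}
By the Langlands classification, the standard modules form a $\mathbb{Z}$-basis of $\mc{G}_I$;
see \cite{Ren} and \cite[\S 2.2]{So12}. Every twist of an irreducible tempered module belongs
to this basis. For a discrete datum $(I,\delta)$, a point $t\in T^I$ and $\Pi\in\mc{G}_I$, let
$[\Pi:\delta_t]\in\mathbb{Z}$ be the coefficient of $\delta_t$ in $\Pi$.

\begin{lem}\label{lem:mult}
\begin{enumerate}
\item[(i)] $[\Pi_s:\delta_{ts}]=[\Pi:\delta_t]$ for $s\in T^I$. If $\Pi$ is irreducible and
$[\Pi:\delta_t]\neq0$, then $\Pi$ and $\delta_t$ have the same central character.
\item[(ii)] $[i_J^I\Pi:\delta_t]=0$ if $J\subsetneq I$.
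\item[(iii)] If $\delta$ is cuspidal, $[\Pi:\delta_t]$ is the Jordan--H\"older multiplicity.
\end{enumerate}
\end{lem}
\begin{proof}
Twisting permutes the standard modules, and each of them has a central character. This gives
(i). For (ii) we may take $\Pi$ standard, so that $i_J^I\Pi=i_K^I\sigma_s$ with
$K\subsetneq I$, $\sigma$ tempered and $s$ positive real. By (\ref{eq:mackey}) we may assume
that $s$ is dominant. Let $K'\supset K$ be the set of roots in $I$ orthogonal to $s$. Then
$i_K^I\sigma_s$ is the sum of the standard modules $i_{K'}^I\sigma'_s$, where $\sigma'$ runs
over the irreducible summands of $i_K^{K'}\sigma$. If $K'\neq I$, none of these is a twist of a
tempered module. If $K'=I$, no $\sigma'$ is a discrete series, by the disjointness in
Theorem \ref{thm:plan} below. Finally, a cuspidal $\delta_t$ is a subquotient of no standard
module but itself, whence (iii).
\end{proof}

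In case (H), the multiplicity of a discrete series $\delta$ of $\mc{H}_I$ in an
$\mc{H}_I$-module $\Pi$ is the Euler--Poincar\'e number
$\sum_n(-1)^n\dim\operatorname{Ext}^n_{\mc{H}_I}(\delta,\Pi)$, by \cite[Chapter 3]{OS09}. We
shall not need this.

\section{The Plancherel measure and the $\mu$-function}
\subsection{The Plancherel formula}
Let $\mf{S}$ be the tempered spectrum of the block and $\nu$ its Plancherel measure. We group
the discrete data into classes under association and unitary twisting. Let $n_\sigma$ be the
number of pairs $(w,s)\in W_0\times T^J$ with $wJ=J$ and $w(\sigma_s)\simeq\sigma$. The next
theorem is due to Harish-Chandra in case (G) \cite[\S\S III.4, IV.2--3, V.2, VIII.1]{Wal}. For
case (H) see \cite[Theorem 4.43]{Op04} and \cite[\S\S 4--5]{DO}.

\begin{thm}\label{thm:plan}
There are finitely many classes $[J,\sigma]$. The irreducible summands of the modules
$i_J\sigma_t$ with $t\in T^J_u$ form a component $\mf{S}_\sigma$ of $\mf{S}$, and $\mf{S}$ is
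the disjoint union of these components. For almost all $t$, $i_J\sigma_t$ is irreducible. There
are nonzero rational functions $\mu_\sigma$ on $T^J$, regular and nonnegative on $T^J_u$, such
that
\begin{equation}\label{eq:plan}
\tau(h)=\sum_{[J,\sigma]}\frac1{n_\sigma}\int_{T^J_u}\tr(h\,|\,i_J\sigma_t)\,\mu_\sigma(t)\,dt
\qquad(h\in\mc{H}).
\end{equation}
They have the following properties.
\begin{enumerate}
\item[(i)] $\mu_\sigma(t)$ depends only on the association class of $(J,\sigma_t)$.
\item[(ii)] Up to a constant, $\mu_\sigma$ is a product of rational functions, each of which
depends on a single nonzero character in $\Lambda_J\cap C_J$.
\item[(iii)] $\mu_\sigma(t)/\de(\sigma)$ depends only on $J$ and the central character of
$\sigma_t$.
\end{enumerate}
\end{thm}

So $\nu|_{\mf{S}_\sigma}$ is the image of $n_\sigma^{-1}\mu_\sigma\,dt$. In case (G),
$\mu_\sigma$ is $\de(\sigma)$ times Harish-Chandra's $\mu$-function, times a constant depending
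on $J$. In case (H), let $\sigma$ be a discrete series of $\mc{H}_J$ with central character
$W_Jr$, and take its formal degree for the trace with $\tau(N_e)=d$. The formula in \cite{DO}
is a sum over all induction data. Collecting those in one class gives
\begin{equation}\label{eq:muH}
\mu_\sigma(t)=|K_J|\,\de(\sigma)\,\frac{q(w_J)}{q(w_0)}
\prod_{\alpha\in R_0\setminus R_J}c_\alpha(rt)^{-1},
\end{equation}
where $w_J\in W_J$ and $w_0\in W_0$ are the longest elements. For $J=\emptyset$ this is the
$\mu$-function of the normalized algebra.

\subsection{The measure attached to a discrete datum}
Let $\ep_t$ denote the unit point mass at $t$.

\begin{defn}
For a discrete datum $(I,\delta)$ and a module $\pi$ of finite length, put
\[
m_\delta(\pi)=\sum_{t\in T^I}[r_I\pi:\delta_t]\,\ep_t,\qquad\quad
\mb{m}_\delta=\int_{\mf{S}}m_\delta(\pi)\,d\nu(\pi).
\]
If $\delta$ is cuspidal we also write $\wt(\pi)$ for $m_\delta(\pi)$.
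\end{defn}

By Lemma \ref{lem:mult}(i), if $\pi$ has a central character then $m_\delta(\pi)$ is carried by
the finite set $\gamma_\delta^{-1}(\cc(\pi))$. By Lemma \ref{lem:mult}(iii), $\wt(\pi)$ is a
nonnegative measure. It is nonzero for every irreducible $\pi$ in the block; in case (G) this
is Bernstein's theorem \cite[VI.10.1]{Ren}.

\begin{lem}\label{lem:shape}
\begin{enumerate}
\item[(i)] For every discrete datum $(J,\sigma)$ and $t\in T^J$,
\begin{equation}\label{eq:shape}
m_\delta(i_J\sigma_t)=\sum_{w:\ wI\subset J,\ w^{-1}J>0}\ \ \sum_{s\in T^I}
[r^J_{wI}\sigma:w(\delta_s)]\ \ep_{s\cdot w^{-1}t}.
\end{equation}
\item[(ii)] The measure $\mb{m}_\delta$ has compact support, and $\gamma_\delta$ maps this
support into $\Omega^h$.
\item[(iii)] $\mb{m}_\delta$ is the sum of $\mu_\delta\,dt$ on $T^I_u$ and a measure carried by
finitely many cosets of proper subtori of $T^I$.
\end{enumerate}
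\end{lem}
\begin{proof}
In (\ref{eq:mackey}) the terms with $wI\not\subset J$ are properly induced. So (i) follows from
Lemma \ref{lem:mult}. The sum (\ref{eq:shape}) is finite and its coefficients do not depend on
$t$. Hence $\mb{m}_\delta$ is a finite linear combination of images of the measures
$\mu_\sigma dt$ under maps $t\mapsto s\cdot w^{-1}t$. Since $i_J\sigma_t$ is unitary for
$t\in T^J_u$, we obtain (ii).

The terms with $|J|>|I|$ are carried by cosets of proper subtori. If $J=wI$, the coefficient in
(\ref{eq:shape}) is $1$ when $\sigma\simeq w(\delta_s)$ and $0$ otherwise. In the first case
$s$ is unitary and $(J,\sigma)$ is in the class of $(I,\delta)$. Take $(I,\delta)$ as the
representative of this class. There are then $n_\delta$ nonzero terms, and each of the maps
$t\mapsto s\cdot w^{-1}t$ preserves $\mu_\delta\,dt$ by Theorem \ref{thm:plan}(i). This proves
(iii).
\end{proof}

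\section{The contour formula}
In this section we fix a discrete datum $(I,\delta)$ and compute the moments of
$\mb{m}_\delta$.

\subsection{Test elements}
We use the trace Paley--Wiener theorem, due to \cite{BDK} in case (G) and to
\cite[Theorem 1.3(2)]{CH} in case (H). It says that a linear form on $\mc{G}_I$ is the trace of
an element of $\mc{H}^I$ if it is regular in $t$ on every family $i_J^I\sigma_t$ and, in case
(G), vanishes on all but finitely many Bernstein components.

For $x\in\Lambda_I$ consider the form $\Pi\mapsto\sum_t[\Pi:\delta_t]\,x(t)$ on $\mc{G}_I$. By
Lemma \ref{lem:mult} it vanishes on properly induced modules, and twisting $\Pi$ by $s$
multiplies it by $x(s)$. So it is the trace of some $f_x\in\mc{H}^I$. Replacing $f_x$ by its
component of degree $x$, we may assume that $f_x$ is homogeneous of that degree.

There is an $F_x\in\mc{H}$ with
\[
\tr(F_x\,|\,\pi)=\tr(f_x\,|\,r_I\pi)=\int x\,dm_\delta(\pi)\qquad\text{for all }\pi.
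\]
In case (H) we take $F_x=f_x$. In case (G) the form $\pi\mapsto\tr(f_x\,|\,r_I\pi)$ is regular
on families by (\ref{eq:mackey}), so the Paley--Wiener theorem applies again. By
(\ref{eq:plan}),
\begin{equation}\label{eq:moment}
\int x\,d\mb{m}_\delta=\tau(F_x).
\end{equation}

\subsection{The support of the moments}
\begin{prop}\label{prop:supp}
If $\tau(F_x)\neq0$ then $-x\in C_I$.
\end{prop}
\begin{proof}
\emph{Case (H).} The element $f_x$ is a linear combination of elements $\theta_yN_u$, where
$u\in W_0$ and $y\in X$ maps to $x$. It suffices to show that $\tau(\theta_yN_u)\neq0$ implies
$-y\in\mathbb{R}_{\geq0}\Delta$. Write $y=y_1-y_2$ with $y_1,y_2$ dominant, so that
\[
\theta_yN_u=N_{t_{y_1}}\cdot N_{t_{y_2}}^{-1}N_u .
\]
The inverse $N_{t_{y_2}}^{-1}$ is a combination of elements $N_v$ with $v\leq t_{-y_2}$ in the
Bruhat order. For such $v$ the point $v(0)$ lies in the convex hull $P$ of $-W_0y_2$
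\cite[\S 2.7]{Md03}. Right multiplication by $N_u$ preserves the span of each coset $vW_0$. So
$N_{t_{y_2}}^{-1}N_u$ is also a combination of elements $N_v$ with $v(0)\in P$. Now
$\tau(N_{v'}N_v)=0$ unless $v'v=e$. Hence $\tau(\theta_yN_u)\neq0$ forces $-y_1\in P$. As $y_2$
is dominant, this gives $y_2-y_1\in\mathbb{R}_{\geq0}\Delta$.

\emph{Case (G).} For $s\in T^\Delta$ the functions $sF_x$ and $x(s)F_x$ have the same traces,
hence the same value at $1$. So $F_x(1)\neq0$ implies that $x$ is trivial on $T^\Delta$, that
is, $x$ lies in the span of the coroots.

Let $1_c$ be the characteristic function of the open and closed set of elements of $G$ which
are compact modulo the center. Let $\varpi_\alpha$, $\alpha\in\Delta$, be the fundamental
weights. Let $\chi_J$ be the function on $\Lambda_J$, and hence on $M_J$, which is $1$ where
$\varpi_\alpha>0$ for all $\alpha\in\Delta\setminus J$, and $0$ elsewhere. For
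$F\in C_c^\infty(G)$ let $F^{(J)}\in\mc{H}^J$ be its normalized constant term, so that
$\tr(F^{(J)}|\,\sigma)=\tr(F\,|\,i_J\sigma)$. Clozel's formula
\cite[Proposition 1 and its Corollary]{Clo} states that
\begin{equation}\label{eq:clozel}
\tr(1_cF\,|\,\pi)=\sum_{J\subset\Delta}(-1)^{|\Delta\setminus J|}\tr(\chi_JF^{(J)}|\,r_J\pi).
\end{equation}

Put $A_w=\{\alpha\in\Delta\mid w^{-1}\alpha>0\}$. Since $f_x$ has trace zero on properly
induced modules, (\ref{eq:mackey}) gives
\[
\tr(F_x^{(J)}|\,\sigma)=\sum_{w:\ wI\subset J\subset A_w}\tr(f_x\,|\,w^{-1}r^J_{wI}\sigma).
\]
Twisting $\sigma$ by $t\in T^J$ multiplies the term of $w$ by $(wx)(t)$. Multiplying
$F_x^{(J)}$ by $\chi_J$ therefore multiplies this term by $\chi_J(wx)$. Substitution in
(\ref{eq:clozel}) yields
\[
\tr(1_cF_x\,|\,\pi)=\sum_{w:\ wI\subset\Delta}b_w\,\tr(f_x\,|\,w^{-1}r_{wI}\pi),\qquad
b_w=\sum_{wI\subset J\subset A_w}(-1)^{|\Delta\setminus J|}\chi_J(wx).
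\]
Let $e_\alpha=1$ if $\varpi_\alpha(wx)>0$, and $e_\alpha=0$ otherwise. Then
\[
b_w=\prod_{\alpha\in\Delta\setminus A_w}(-e_\alpha)\prod_{\alpha\in A_w\setminus wI}(1-e_\alpha).
\]
If $F_x(1)\neq0$ then $(1_cF_x)(1)\neq0$. By the Plancherel formula for $G$, some trace of
$1_cF_x$ is nonzero, so $b_w\neq0$ for some $w$. For this $w$ consider
\[
x=\sum_{\alpha\in\Delta}\varpi_\alpha(wx)\,w^{-1}\alpha^\vee .
\]
A term with $\alpha\notin A_w$ is a positive multiple of a negative coroot. A term with
$\alpha\in A_w\setminus wI$ is a nonpositive multiple of a positive coroot. The terms with
$\alpha\in wI$ project to zero in $\mf{a}_I$. Projecting to $\mf{a}_I$, we find $-x\in C_I$.
\end{proof}

\subsection{The moments as contour integrals}
Expand each factor in Theorem \ref{thm:plan}(ii) at the origin of its variable. This gives a
Laurent expansion
\begin{equation}\label{eq:laurent}
\mu_\delta=\sum_{y\in\Lambda_I\cap(E+C_I)}a_y\,y
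\end{equation}
for some finite set $E\subset\Lambda_I$. Call a negative point $t_0$ \emph{deep} if the
expansions of all the factors converge absolutely on $t_0T^I_u$. All large powers of a negative
point are deep.

\begin{thm}\label{thm:contour}
For every deep point $t_0$ and every $a\in\mathbb{C}[T^I]$,
\[
\int a\,d\mb{m}_\delta=\int_{t_0T^I_u}a(t)\,\mu_\delta(t)\,dt .
\]
\end{thm}
\begin{proof}
Let $\ell(a)$ be the difference of the two sides. We write $\Lambda_I$ additively, and we may
assume $0\in E$. For $a=x\in\Lambda_I$ the right hand side is $a_{-x}$. By (\ref{eq:moment}),
Proposition \ref{prop:supp} and (\ref{eq:laurent}), $\ell(x)=0$ unless $-x\in E+C_I$.

Choose a nonzero $p=\sum_yp_y\,y\in\mathbb{C}[T^I]$ such that $p\mu_\delta$ is regular and $p$
vanishes on the cosets in Lemma \ref{lem:shape}(iii). For every $a\in\mathbb{C}[T^I]$,
\[
\int pa\,d\mb{m}_\delta=\int_{T^I_u}pa\,\mu_\delta\,dt=\int_{t_0T^I_u}pa\,\mu_\delta\,dt ,
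\]
so $\ell(pa)=0$.

Choose a real linear form $\xi$ which is injective on $\Lambda_I$ and positive on
$C_I\setminus\{0\}$. Suppose $\ell\neq0$. Only finitely many lattice points of $-E-C_I$ lie
above any given level of $\xi$. So among the $x$ with $\ell(x)\neq0$ there is one, $x_0$, where
$\xi$ is maximal. Among the $y$ with $p_y\neq0$ let $y_0$ be the one where $\xi$ is minimal.
Taking for $a$ the character $x_0-y_0$ gives
\[
0=\sum_yp_y\,\ell(x_0-y_0+y)=p_{y_0}\,\ell(x_0)\neq0,
\]
a contradiction.
\end{proof}

\section{Spectral transfer data}
\subsection{Definition}
Let $(I_j,\delta_j)$ be a discrete datum of a block $(\mc{H}_j,\tau_j)$, for $j=1,2$. The two
blocks need not be of the same kind.

\begin{defn}\label{defn:datum}
A \emph{spectral transfer datum} from $\delta_1$ to $\delta_2$ with constant $c>0$ consists of
a complex algebraic torus $U$ and isogenies $p_j:U\to T_j^{I_j}$ with the following
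properties, where $\gamma_j=\gamma_{\delta_j}\circ p_j$.
\begin{enumerate}
\item[(S1)] For some positive real point $u_0\in U$, both $p_1(u_0)$ and $p_2(u_0)$ are
negative.
\item[(S2)] If $\gamma_1(u)=\gamma_1(u')$ then $\gamma_2(u)=\gamma_2(u')$.
\item[(S3)] $\mu_{\delta_2}\circ p_2=c\cdot\mu_{\delta_1}\circ p_1$.
\end{enumerate}
\end{defn}

Condition (S1) is only a normalization. Choose $u_0$ with $p_2(u_0)$ negative and $p_1(u_0)$ on
no wall. Then $wp_1(u_0)$ is negative for some $w$ with $wI_1\subset\Delta_1$. Replacing
$(I_1,\delta_1,p_1)$ by $(wI_1,w\delta_1,wp_1)$ achieves (S1) and does not affect (S2) or (S3).

If $\delta_1$ is cuspidal, then $\gamma_1$ is proper and surjective. In that case (S2) defines
a continuous map $\phi_Z:\Omega_1\to\Omega_2$ with $\gamma_2=\phi_Z\circ\gamma_1$.

\subsection{Spectral transfer morphisms}
\begin{prop}\label{prop:stm}
Every STM $\phi:\mc{H}_1\leadsto\mc{H}_2$ in the sense of \cite[Definition 5.1]{Op16a} gives,
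at each $\mb{v}>1$, a spectral transfer datum with $\delta_1$ cuspidal and with the same map
$\phi_Z$. Its constant $c$ is rational and independent of $\mb{v}$.
\end{prop}
\begin{proof}
Represent $\phi$ by $\phi_T:T_1\to L/K$, where $K=K_L^n$. After conjugation $L=rT_2^I$ for some
$I\subset\Delta_2$. By axiom (T2) of \cite{Op16a} we can choose the residual point
$r\in T_{2,I}$ so that $\phi_T(t)=r\psi(t)$ for an isogeny $\psi:T_1\to T_2^I/K$. By
\cite[Theorem 4.8]{Op16a} there is a discrete series $\delta_2$ of $\mc{H}_{2,I}$ with central
character $W_Ir$, and $\de(\delta_2)=D\mu^{(\{r\})}$ with $D\in\mathbb{Q}^\times$ independent
of $\mb{v}$. Let $\delta_1$ be the trivial character of $\mc{H}_1^\emptyset$. Let $U$ be the
identity component of
\[
\{(t,t')\in T_1\times T_2^I\mid\psi(t)=t'K\},
\]
with its two projections.

By (\ref{eq:muH}) and the factorization of $\mu^{(L)}$ in \cite[\S 3.2.3]{Op16a}, we have
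$\mu_{\delta_2}(t')=|K_I|\,D\,\mu^{(L)}(rt')$. So axiom (T3), with constant $a$, gives (S3) with
\[
c=|K_I|\,D\,a .
\]
The number $a$ is rational by \cite[Proposition 5.3]{Op16a}. Condition (S2) is
\cite[Corollary 5.5]{Op16a}, and (S1) is arranged as above.
\end{proof}

\section{The exact tempered correspondence}
For an isogeny of tori $p:U\to T'$, let $p^\dagger$ be the pullback of measures which spreads
each mass evenly over its fibre:
$p^\dagger\ep_t=(\deg p)^{-1}\sum_{p(u)=t}\ep_u$.

\begin{thm}\label{thm:main}
For every spectral transfer datum there is an equality of measures on $U$:
\begin{equation}\label{eq:main}
p_2^\dagger\int_{\mf{S}_2}m_{\delta_2}(\pi)\,d\nu_2(\pi)
=c\cdot p_1^\dagger\int_{\mf{S}_1}m_{\delta_1}(\pi)\,d\nu_1(\pi).
\end{equation}
Conversely, (\ref{eq:main}) implies (S3). In particular (\ref{eq:main}) holds for every STM,
with $m_{\delta_1}=\wt$.
\end{thm}
\begin{proof}
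Put $m=p_2^\dagger\mb{m}_{\delta_2}-c\,p_1^\dagger\mb{m}_{\delta_1}$, a compactly supported
measure. By (S1) we may replace $u_0$ by a power whose images under $p_1$ and $p_2$ are both
deep. For $a\in\mathbb{C}[U]$ let $a_j\in\mathbb{C}[T_j^{I_j}]$ be the average of $a$ over the
fibres of $p_j$. Theorem \ref{thm:contour} gives
\[
\int a\,d(p_j^\dagger\mb{m}_{\delta_j})=\int a_j\,d\mb{m}_{\delta_j}
=\int_{p_j(u_0)T^{I_j}_{j,u}}a_j\,\mu_{\delta_j}\,dt
=\int_{u_0U_u}a\cdot(\mu_{\delta_j}\circ p_j)\,du ,
\]
where $U_u$ is the compact form of $U$. By (S3), $\int a\,dm=0$.

We claim that $\gamma_2(\operatorname{supp}m)\subset\Omega_2^h$. For the support of
$p_2^\dagger\mb{m}_{\delta_2}$ this is Lemma \ref{lem:shape}(ii). Let $u$ be in the support of
$p_1^\dagger\mb{m}_{\delta_1}$. By the same lemma and (\ref{eq:star}),
$\gamma_1(u^*)=\gamma_1(u)^*=\gamma_1(u)$. Then (S2) gives $\gamma_2(u^*)=\gamma_2(u)$, that is,
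$\gamma_2(u)\in\Omega_2^h$. Lemma \ref{lem:unique}, applied to $\gamma_2$, now shows that $m=0$.

For the converse, compare the parts of the two sides which are absolutely continuous with
respect to the Haar measure of $U_u$, using Lemma \ref{lem:shape}(iii). The last assertion
follows from Proposition \ref{prop:stm}.
\end{proof}

\begin{cor}\label{cor:fdeg}
Suppose that $T_1^{\Delta_1}$ and $T_2^{\Delta_2}$ are trivial, as they are for semisimple root
data and semisimple groups. Then for every $u\in U$,
\[
\frac1{\deg p_2}\sum_{\pi_2}[r_{I_2}\pi_2:(\delta_2)_{p_2(u)}]\,\de(\pi_2)
=\frac{c}{\deg p_1}\sum_{\pi_1}[r_{I_1}\pi_1:(\delta_1)_{p_1(u)}]\,\de(\pi_1),
\]
where $\pi_j$ runs over the discrete series of $\mc{H}_j$ with central character
$\gamma_j(u)$.
\end{cor}
\begin{proof}
Compare the masses of the point $u$ in (\ref{eq:main}). By (\ref{eq:shape}), components of
positive dimension contribute no point masses.
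\end{proof}

Next we recover the matching of components, now also for Bernstein components.

\begin{cor}\label{cor:comp}
Let $\delta_1$ be cuspidal. For every component $B_1$ of $\mf{S}_1$ there are a component $B_2$
of $\mf{S}_2$ and a number $\rho>0$ such that
\[
\cc_*(\nu_2|_{B_2})=\rho\cdot(\phi_Z\circ\cc)_*(\nu_1|_{B_1}).
\]
If each of the two blocks is a Bernstein component or a specialization of a normalized generic
affine Hecke algebra, then $\rho\in c\,\mathbb{Q}$.
\end{cor}
\begin{proof}
First consider two components of one block with the same image in $\Omega$. Each image comes
from a compact coset in the cuspidal torus, and the two cosets must be conjugate under the
finite group defining $\Omega$. So the components have representatives $(J,\sigma)$ and
$(J,\sigma')$ such that $\sigma$ and $\sigma'$ have the same central character. By
Theorem \ref{thm:plan}(iii), the images of their Plancherel measures in $\Omega$ are
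proportional, with ratio $n_{\sigma'}\de(\sigma)/(n_\sigma\de(\sigma'))$. Under the last
hypothesis of the corollary this ratio is rational, by \cite{Vig} in case (G) and by
\cite[Theorem 4.8]{Op16a} in case (H).

For a component $B$ of $\mf{S}_1$ or $\mf{S}_2$, let $\bar\nu_B$ be the image of its Plancherel
measure in $\Omega_2$. By (\ref{eq:shape}), each side of (\ref{eq:main}) is a finite sum of
absolutely continuous measures on cosets $N$ of compact subtori of $U$. Distinct cosets carry
mutually singular measures, so (\ref{eq:main}) holds for each $N$ separately. Suppose that
$B\subset\mf{S}_j$ contributes to $N$. Then $\cc(B)=\gamma_j(N)$. Moreover $\gamma_2$ maps this
contribution to a rational multiple of $\bar\nu_B$, because $\ker p_j$ permutes transitively
the components of the inverse image of a coset. Hence
\begin{equation}\label{eq:linear}
\sum_{B\subset\mf{S}_2}e(B,N)\,\bar\nu_B=c\sum_{B\subset\mf{S}_1}w(B,N)\,\bar\nu_B
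\end{equation}
with rational coefficients, and $w(B,N)\geq0$. Since $\wt(\pi)\neq0$ for $\pi\in B_1$, we can
choose $N$ with $w(B_1,N)>0$. By the first paragraph the right hand side is a positive multiple
of $\bar\nu_{B_1}$. So some $e(B_2,N)$ is nonzero, and the left hand side is a multiple of
$\bar\nu_{B_2}$. Both assertions follow.
\end{proof}

The coefficients in (\ref{eq:linear}) are computed from the integers in (\ref{eq:shape}). These
linear equations can be solved for the measures of the individual components.

\begin{cor}\label{cor:unique}
Let $\delta_1$ be cuspidal, and suppose that the measures $\wt(\pi)$ of the irreducible
$\mc{H}_1$-modules are linearly independent. If (\ref{eq:main}) remains true when $\nu_1$ is
multiplied by a function $b$ which is constant on each component, then $b=1$.
\end{cor}
\begin{proof}
As $p_1^\dagger$ is injective, $\int(b(\pi)-1)\wt(\pi)\,d\nu_1(\pi)=0$. Disintegrate $\nu_1$
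along $\cc$ into measures $\nu_{1,\lambda}$ on the finite fibres. The measure $\wt(\pi)$ is
carried by $\gamma_{\delta_1}^{-1}(\cc(\pi))$. So for almost all $\lambda$,
\[
\sum_{\cc(\pi)=\lambda}(b(\pi)-1)\,\nu_{1,\lambda}(\{\pi\})\,\wt(\pi)=0 .
\]
Hence $b=1$ almost everywhere, and every component has positive measure.
\end{proof}

\begin{rem}\label{rem:standard}
\textup{Let $\mc{H}_1$ be a semisimple affine Hecke algebra with all $q(s)>1$. Suppose that each
irreducible factor either has $X$ equal to the weight lattice, or is of type
$\mathrm{C}_n^{(1)}$ with different parameters at the two ends. Then the weight measures of the
irreducible modules are linearly independent. This is a theorem of Mackie
\cite[\S 3]{Mac}, who also credits Antor and Okada; it extends \cite{EM}.}

\textup{Up to a trace preserving isomorphism, every semi-standard $\mc{H}_1$ is a subalgebra of
finite index in such an algebra $\mc{H}'$ \cite[Lemma 2.9, \S 2.3.3, \S 7.1.2]{Op16a}. Pulling
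back along the covering $T'\to T_1$ gives a transfer datum with source $\mc{H}'$. So
Corollary \ref{cor:unique} determines the Plancherel measure of $\mc{H}'$. The trace of
$\mc{H}'$ restricts to $\tau_1$, so $\nu_1$ is obtained by restricting modules to $\mc{H}_1$.
Thus Theorem \ref{thm:main} determines the factors in \cite[Theorem 6.1]{Op16a} for every STM
with semi-standard source.}
\end{rem}

\section{Examples}
\subsection{The weights cannot be omitted}\label{sub:sp4}
Let $\mc{H}_2$ be the Iwahori--Hecke algebra of $\mathrm{Sp}_4$. So $X=\mathbb{Z}^2$, the simple
roots are $e_1-e_2$ and $e_2$, and the affine generators $s_0,s_1,s_2$ all have parameter
$q>1$. Take $I=\{e_1-e_2\}$ and let $\delta$ be the Steinberg module. Then $\delta_u$ has weight
$(q^{-1/2}u,q^{1/2}u)$ for $u\in\mathbb{C}^\times$. Let $\mc{H}_1$ be of type
$\mathrm{C}_1^{(1)}$ with parameters $q^2$ and $q$. Put $d=1$ for both algebras. Since
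$|K_I|=2$ and $\de(\delta)=\frac{q-1}{2(q+1)}$, formula (\ref{eq:muH}) gives
\[
\mu_\delta(u)=c\cdot\frac{q^{-2}(1-u^2)(1-u^{-2})}
{(1-q^{-3/2}u)(1-q^{-3/2}u^{-1})(1+q^{-1/2}u)(1+q^{-1/2}u^{-1})},\qquad c=\frac{q-1}{q+1}.
\]
The fraction is the $\mu$-function of $\mc{H}_1$. So we have a transfer datum with $p_1$ and
$p_2$ the identity. After multiplying $\tau_1$ by $c$ it comes from an STM.

All discrete series of these two algebras are one dimensional; see \cite{OS10} for the
classification. Their formal degrees are therefore reciprocals of Poincar\'e series
\cite{Md72}. The algebra $\mc{H}_1$ has two, $\mathrm{St}_1$ and $\sigma$, with weights
$q^{-3/2}$ and $-q^{-1/2}$, and
\[
\de(\mathrm{St}_1)=\frac{q^3-1}{(q+1)(q^2+1)},\qquad
\de(\sigma)=\frac{q(q-1)}{(q+1)(q^2+1)}.
\]
Over $\mathrm{St}_1$ lies the Steinberg module $\mathrm{St}_2$ of $\mc{H}_2$. Over $\sigma$ lie
two characters $\pi_\pm$ of weight $(-q^{-1},-1)$. They send one of $N_{s_0},N_{s_2}$ to
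$q^{1/2}$ and the other two generators to $-q^{-1/2}$. One finds
\[
\de(\mathrm{St}_2)=c\,\de(\mathrm{St}_1),\qquad\de(\pi_\pm)=\tfrac12\,c\,\de(\sigma).
\]
Each of these three modules restricts on $\mc{H}_2^I$ to the corresponding $\delta_u$, so this
agrees with Corollary \ref{cor:fdeg}. The ratio of formal degrees is $c$ over $\mathrm{St}_1$
and $c/2$ over $\sigma$, whichever of $\pi_\pm$ is chosen. No normalization of the traces makes
the two equal.

\subsection{Individual modules}\label{sub:signs}
In the same example let $\pi$ be the character with $N_{s_1}\mapsto q^{1/2}$ and
$N_{s_0},N_{s_2}\mapsto-q^{-1/2}$. It is tempered, with weight $(1,q^{-1})$. Its restriction to
$\mc{H}_2^I$ is a principal series minus $\delta_{q^{-1/2}}$. Hence
$m_\delta(\pi)=-\ep_{q^{-1/2}}$, and multiplicities can be negative. The principal series of
$\mc{H}_1$ at $q^{-1/2}$ is irreducible, so every virtual $\mc{H}_1$-module has equal
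multiplicities at $q^{1/2}$ and $q^{-1/2}$. Thus $m_\delta$ is not induced by a map of
Grothendieck groups.

\subsection{The condition on central characters}
Let both blocks be the Iwahori--Hecke algebra of $\mathrm{GL}_2$, with its cuspidal datum. Put
$U=T$, $p_1=\mathrm{id}$ and $p_2(t_1,t_2)=(t_1^2/t_2,\,t_1)$. The automorphism $p_2$ preserves
the root $t_1/t_2$, so (S1) and (S3) hold. But it moves the set
$\{t_1/t_2=q^{-1},\ |t_1t_2|=1\}$ which carries the twists of the Steinberg module. So
(\ref{eq:main}) fails, and (S2) cannot be dropped.

\subsection{Bernstein components}
Let $(I,\delta)$ be a cuspidal datum of an arbitrary Bernstein component. After a unitary twist
of $\delta$, the function $\mu_\delta$ is proportional to the pullback of the $\mu$-function of
an affine Hecke algebra on the torus of classes $\delta_t$. The Weyl group of that algebra
preserves the fibres of the map to $\Omega$; see \cite[\S 3]{So22}. So every Bernstein
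component is the target of a transfer datum. Here both data are cuspidal, and (\ref{eq:main})
is close to the residue formulae of \cite{He04}.

For a non-cuspidal example, let $(I,\delta)$ and $(I,\delta')$ be discrete data of one block
such that $\delta$ and $\delta'$ have the same central character. By
Theorem \ref{thm:plan}(iii), the identity map of $T^I$ is a transfer datum. We obtain
\[
\mb{m}_\delta/\de(\delta)=\mb{m}_{\delta'}/\de(\delta').
\]
In particular the choice of $\delta_2$ in Proposition \ref{prop:stm} only rescales both sides
of (\ref{eq:main}).

\begin{thebibliography}{Op16a}
\bibitem[AFMO]{AFMO} J. Adler, J. Fintzen, M. Mishra, K. Ohara, \emph{Structure of Hecke
algebras arising from types}, arXiv:2408.07801.
\bibitem[BDK]{BDK} J. Bernstein, P. Deligne, D. Kazhdan, \emph{Trace Paley--Wiener theorem for
reductive $p$-adic groups}, J. Analyse Math. 47 (1986).
\bibitem[BHK]{BHK} C. Bushnell, G. Henniart, P. Kutzko, \emph{Types and explicit Plancherel
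formulae for reductive $p$-adic groups}, Clay Math. Proc. 13 (2011).
\bibitem[Cho]{Cho} K. Choiy, \emph{Generalized pseudo-coefficients of discrete series of
$p$-adic groups}, arXiv:1806.11022.
\bibitem[CH]{CH} D. Ciubotaru, X. He, \emph{Cocenters and representations of affine Hecke
algebras}, J. Eur. Math. Soc. 19 (2017); arXiv:1409.0902.
\bibitem[CKK]{CKK} D. Ciubotaru, M. Kato, S. Kato, \emph{On characters and formal degrees of
discrete series of affine Hecke algebras of classical types}, Invent. Math. 187 (2012).
\bibitem[CO]{CO} D. Ciubotaru, E. Opdam, \emph{A uniform classification of discrete series
representations of affine Hecke algebras}, Algebra Number Theory 11 (2017).
\bibitem[Clo]{Clo} L. Clozel, \emph{Orbital integrals on $p$-adic groups: a proof of the Howe
conjecture}, Ann. of Math. 129 (1989).
\bibitem[DO]{DO} P. Delorme, E. Opdam, \emph{The Schwartz algebra of an affine Hecke algebra},
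J. reine angew. Math. 625 (2008).
\bibitem[EM]{EM} S. Evens, I. Mirkovi\'c, \emph{Fourier transform and the Iwahori--Matsumoto
involution}, Duke Math. J. 86 (1997).
\bibitem[FOS]{FOS} Y. Feng, E. Opdam, M. Solleveld, \emph{On formal degrees of unipotent
representations}, arXiv:1910.07198.
\bibitem[He01]{He01} V. Heiermann, \emph{Une formule de Plancherel pour l'alg\`ebre de Hecke
d'un groupe r\'eductif $p$-adique}, Comment. Math. Helv. 76 (2001).
\bibitem[He04]{He04} V. Heiermann, \emph{D\'ecomposition spectrale et repr\'esentations
sp\'eciales d'un groupe r\'eductif $p$-adique}, J. Inst. Math. Jussieu 3 (2004).
\bibitem[He15]{He15} V. Heiermann, \emph{A note on standard modules and Vogan L-packets},
arXiv:1504.04524.
\bibitem[Md72]{Md72} I. G. Macdonald, \emph{The Poincar\'e series of a Coxeter group}, Math.
Ann. 199 (1972).
\bibitem[Md03]{Md03} I. G. Macdonald, \emph{Affine Hecke algebras and orthogonal polynomials},
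Cambridge University Press, 2003.
\bibitem[Mac]{Mac} M. Mackie, \emph{Weights and characters for affine Hecke algebras},
arXiv:2607.10010.
\bibitem[Op03]{Op03} E. Opdam, \emph{A generating function for the trace of the Iwahori--Hecke
algebra}, Progr. Math. 210 (2003).
\bibitem[Op04]{Op04} E. Opdam, \emph{On the spectral decomposition of affine Hecke algebras},
J. Inst. Math. Jussieu 3 (2004).
\bibitem[Op16a]{Op16a} E. Opdam, \emph{Spectral correspondences for affine Hecke algebras},
Adv. Math. 286 (2016).
\bibitem[Op16b]{Op16b} E. Opdam, \emph{Spectral transfer morphisms for unipotent affine Hecke
algebras}, Selecta Math. 22 (2016).
\bibitem[OS09]{OS09} E. Opdam, M. Solleveld, \emph{Homological algebra for affine Hecke
algebras}, Adv. Math. 220 (2009).
\bibitem[OS10]{OS10} E. Opdam, M. Solleveld, \emph{Discrete series characters for affine Hecke
algebras and their formal degrees}, Acta Math. 205 (2010).
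\bibitem[Ree]{Ree} M. Reeder, \emph{Formal degrees and L-packets of unipotent discrete series
representations of exceptional $p$-adic groups}, J. reine angew. Math. 520 (2000).
\bibitem[Ren]{Ren} D. Renard, \emph{Repr\'esentations des groupes r\'eductifs $p$-adiques},
Soc. Math. France, 2010.
\bibitem[So12]{So12} M. Solleveld, \emph{On the classification of irreducible representations
of affine Hecke algebras with unequal parameters}, Represent. Theory 16 (2012).
\bibitem[So22]{So22} M. Solleveld, \emph{Endomorphism algebras and Hecke algebras for reductive
$p$-adic groups}, J. Algebra 606 (2022); arXiv:2005.07899.
\bibitem[Ty]{Ty} \emph{Types for reductive $p$-adic groups}, preprint, arXiv:2612.43284.
\bibitem[Vig]{Vig} M.-F. Vign\'eras, \emph{On formal dimensions for reductive $p$-adic groups},
Israel Math. Conf. Proc. 2 (1990).
\bibitem[Wal]{Wal} J.-L. Waldspurger, \emph{La formule de Plancherel pour les groupes
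$p$-adiques (d'apr\`es Harish-Chandra)}, J. Inst. Math. Jussieu 2 (2003).
\bibitem[Wan]{Wan} Y. Wang, \emph{Formal degrees and parabolic induction: the maximal generic
case}, arXiv:2402.16456.
\end{thebibliography}
\end{document}
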